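\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cl}[lemma]{Claim}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of resonant delocalization\\ on the Bethe strip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shamis, extending a theorem of Aizenman and Warzel, proved that a Schr\"odinger operator on the Bethe strip with a weak
GOE potential has absolutely continuous spectrum in any given interval inside the $\ell^1$ spectrum of the unperturbed operator.
We give a short, self-contained proof of this theorem and of the associated Lyapunov exponent criterion. Resonances are counted
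at a fixed distance from the root, and only next to subtrees whose Green function has an atypically large imaginary part.
As a result, no estimate on the correlations between resonances is required.
\end{abstract}

\section{Introduction}

Let $\mathcal{T}$ be the tree with root $0$ in which every vertex has $K\geq 2$ forward neighbors. We consider the random operator
\[ (H\psi)(x) = \sum_{y\sim x}\psi(y) + \big(A+\lambda V(x)\big)\psi(x) \]
on $\ell^2(\mathcal{T}\to\mathbb{C}^W)$. Here $\lambda>0$, $A$ is a Hermitian $W\times W$ matrix with eigenvalues
$\nu_1,\dots,\nu_W$, and the $V(x)$ are independent samples from the Gaussian Orthogonal Ensemble (GOE). Thus $V(x)$ is real
symmetric, its entries on and above the diagonal are independent centered Gaussians, and its law is invariant under orthogonal
conjugation.

For $W=1$ and $A=0$, Klein \cite{Kl} proved that the absolutely continuous spectrum inside $(-2\sqrt K,2\sqrt K)$ survives weak
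disorder; see also \cite{ASW}, the recent short proofs \cite{JLW,JL}, and the extension to the strip by Klein and Sadel \cite{KS}.
Aizenman and Warzel \cite{AW} showed that rare resonances produce absolutely continuous spectrum in the larger interval
$(-K-1,K+1)$. Their criterion is also an input to the work of Drogin and Smart \cite{DS}, which sharpens this conclusion.
Shamis \cite{Sh} carried the result of \cite{AW} over to $W>1$. Set
\[ S_\epsilon=\bigcup_j\big[\nu_j-(K+1)+\epsilon,\ \nu_j+(K+1)-\epsilon\big]~. \]
Our purpose is to give a simpler proof of her main theorem.

\begin{thm}[{\cite[Theorem 1]{Sh}}]\label{thm:main}
Let $\epsilon>0$, and let $I\subset S_\epsilon$ be a non-empty open interval. There is $\lambda_0>0$ such that, for
$0<\lambda<\lambda_0$, the operator $H$ almost surely has absolutely continuous spectrum in $I$.
\end{thm}

As in \cite{AW,Sh}, the threshold $\lambda_0$ may depend on $I$.

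\medskip\noindent
Let $G(x,y;z)$ be the $xy$ block of $(H-z)^{-1}$, and let $\mathcal{Z}_\lambda$ be the set of $E\in\mathbb{R}$ for which
$G(0,0;E+i0)$ almost surely exists and is Hermitian (the \emph{no-a.c.\ hypothesis} of \cite{AW,Sh}). In Section~\ref{s:2}
we define a transmission amplitude $T_n(z)$: the Green function between the ends of a path of length $n$, with both ends made
absorbing. It is analytic in the upper half-plane $\mathbb{C}^+$, and $\|T_n\|\leq1$. Theorem~\ref{thm:main} follows, by subharmonicity,
from two opposite bounds on this amplitude.

\begin{thm}\label{thm:lower}
For every $E\in S_\epsilon$ there is $r>1/K$ with the following property. If $\eta>0$ is small enough and
$\lambda<\lambda_0(E,\eta)$, then there is $c>0$ such that
\[ \EE\|T_n(E+i\eta)\|\geq c\,r^n~,\qquad n\geq2~. \]
\end{thm}

\begin{thm}\label{thm:upper}
For every $\lambda>0$ and every bounded interval $I$ there is $C$ such that
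\[ \EE\|T_n(E+i0)\|\leq C K^{-n}~,\qquad n\geq 2~,\quad E\in I\cap\mathcal{Z}_\lambda~. \]
\end{thm}

This route to Theorem~\ref{thm:main} does not involve Lyapunov exponents or their continuity in $\lambda$. Nevertheless,
Theorem~\ref{thm:upper} also yields the criterion on which \cite{Sh} is based. For a branch $0=x_0,x_1,x_2,\dots$ of $\mathcal{T}$, let
\[ L(z)=-\lim_{n\to\infty}\frac{\log\|G(0,x_n;z)\|}{n+1}~,\qquad L(E)=\liminf_{\eta\to+0}L(E+i\eta)~. \]

\begin{thm}[{\cite[Theorem 3]{Sh}}]\label{thm:lyap}
Let $\lambda>0$. Almost surely, the absolutely continuous part of the spectral measure of $H$ at the root has non-zero density
at almost every $E$ for which $L(E)<\log K$.
\end{thm}

Let us indicate what is borrowed and where the simplification lies. Testing a real Green function against a small imaginary
part goes back to \cite{AAT}. The resonance mechanism, inequality (\ref{eq:im}) below, and the use of quantiles of $\Im G$ are
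taken from \cite{AW} (for quantiles, see also \cite{ASW}). The choice of the vectors on which a matrix resonance is tested is
taken from \cite{Sh}. Passing from complex to real energies by averaging over $E$ is an idea of \cite{ASW,AW}; Becker and Oltman
\cite{BO} apply Jensen's formula to a tunneling amplitude for a similar purpose. The absorbing ends play the role of the wire in \cite{MD}.

The proofs of resonant delocalization in \cite{AW,Sh}, and the later ones in \cite{AW2,BO}, show that a sphere of radius $n$ contains
a resonant site with probability bounded below as $n\to\infty$. This takes a second moment bound for correlated resonances,
which in \cite{AW,Sh} rests on decoupling inequalities for fractional moments. A separate argument then has to control the spread of the
distribution of $\Im G$. We instead keep $n$ fixed, and count a resonance only when the subtree behind it has $\Im G$ in the top
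fraction $p$ of its distribution. Distinct subtrees are independent, so pairs contribute $O(p^2)$ however the resonances are
correlated, and they disappear as $p\to0$. This observation (Proposition~\ref{prop:key}) replaces both steps.

Off-diagonal disorder is needed only in Lemma~\ref{l:res}. As in \cite{Sh}, the case of diagonal disorder is not covered.

\section{Preliminaries and proof of Theorem~\ref{thm:lower}}\label{s:2}

We write $z=E+i\eta$ and $\Im X=(X-X^*)/2i$; $\|\cdot\|$ is the Euclidean or the operator norm. The forward neighbors of $x$ form the set
$\mathcal{N}_x^+$, the backward neighbor is $x_-$, and $\mathbb{S}_n$ is the set of the $K^n$ vertices at distance $n$ from the root.
The \emph{subtree of $x$} consists of $x$ and its descendants. Let $\mathcal{F}_x$ be the $\sigma$-algebra generated by the potential in this
subtree, and let $\Gamma(x)=\Gamma(x;z)$ be the $xx$ block of the resolvent of $H$ restricted to it. All the $\Gamma(x)$ have the
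law of $\Gamma(0)=G(0,0)$. For $z\in\mathbb{C}^+$ we have $\Im\Gamma(x)>0$ and $\|\Gamma(x)\|\leq1/\eta$.

\begin{cl}\label{cl:ident}
For $z\in\mathbb{C}^+$, any branch $0=x_0,x_1,\dots$, and any vertex $x$,
\begin{gather}
\Gamma(x)=\Big(A+\lambda V(x)-z-\sum_{y\in\mathcal{N}_x^+}\Gamma(y)\Big)^{-1}~,\label{eq:rec}\\
G(0,x_n)=(-1)^n\,\Gamma(x_0)\Gamma(x_1)\cdots\Gamma(x_n)~,\label{eq:prod}\\
\Im\Gamma(0)\geq G(0,x)\,\Im\Gamma(y)\,G(0,x)^*~,\qquad y\in\mathcal{N}_x^+~.\label{eq:im}
\end{gather}
\end{cl}

\begin{proof}
Equation (\ref{eq:rec}) is the Schur complement formula. The resolvent identity for the removal of the edge $x_{n-1}x_n$ gives
$G(0,x_n)=-G(0,x_{n-1})\Gamma(x_n)$, whence (\ref{eq:prod}). By (\ref{eq:rec}),
\begin{equation}\label{eq:imrec}
\Im\Gamma(x)=\Gamma(x)\Big(\eta+\sum_{y\in\mathcal{N}_x^+}\Im\Gamma(y)\Big)\Gamma(x)^*~.
\end{equation}
Keeping one term of the sum and iterating along the path, we get (\ref{eq:im}).
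\end{proof}

The function $\Gamma(0;\cdot)$ is the Stieltjes transform of the matrix-valued spectral measure at the root. Hence it has a finite
boundary value at almost every $E$, and $\pi^{-1}\Im\Gamma(0;E+i0)$ is the density of the absolutely continuous part of this measure.
Call $E$ \emph{regular} if a finite boundary value exists almost surely. By Fubini's theorem, almost every $E$ is regular.
At a regular energy, the argument $E$ stands for $E+i0$; by (\ref{eq:prod}), all the $G(0,x;E)$ exist almost surely.

\begin{cl}\label{cl:01}
Almost surely, $\Im\Gamma(0;E)\neq0$ for almost every $E\notin\mathcal{Z}_\lambda$.
\end{cl}

\begin{proof}
Let $E\notin\mathcal{Z}_\lambda$ be regular. By (\ref{eq:rec}), $\Gamma(0;z)^{-1}$ also has a finite boundary value, so $\Gamma(0;E)$ is invertible.
By (\ref{eq:imrec}), $\Im\Gamma(0;E)$ vanishes if and only if $\Im\Gamma(y;E)$ vanishes for all $y\in\mathcal{N}_0^+$. Thus
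$p=\PP\{\Im\Gamma(0;E)=0\}<1$ satisfies $p=p^K$, and $p=0$. Now apply Fubini's theorem.
\end{proof}

Fix a branch $0=x_0,x_1,\dots$, and set
\[ \Sigma_k=z-A+\sum_{y\in\mathcal{N}_{x_k}^+\setminus\{x_{k+1}\}}\Gamma(y)~,\qquad B_k=\lambda V(x_k)-\Sigma_k~. \]
The matrices $V(x_k)$, $\Sigma_k$ ($0\leq k\leq n$) and the $\sigma$-algebra $\mathcal{F}_{x_{n+1}}$ are jointly independent. The law of $\Sigma_k$
does not depend on $k$, and $\Im B_k\leq-\eta$. For $n\geq2$, let $J^{X,Y}$ be the block tridiagonal matrix, indexed by $0,\dots,n$, with diagonal blocks
\[ X,\ B_1,\ \dots,\ B_{n-1},\ Y \]
and identity blocks next to the diagonal. Let $R^{X,Y}$ be its inverse. Eliminating the vertices off the path by the Schur complement formula, we see that
\begin{equation}\label{eq:path}
G(x_j,x_k)=R^{B_0,Y_n}(j,k)~,\qquad Y_n=B_n-\Gamma(x_{n+1})=\Gamma(x_n)^{-1}~.
\end{equation}
The \emph{transmission amplitude} is
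\[ T_n(z)=R^{-i,-i}(0,n)~. \]
It is a function of $B_1,\dots,B_{n-1}$ alone.

\begin{cl}\label{cl:T}
Let $z$ be a point of $\mathbb{C}^+$ or a regular energy. Then $T_n(z)$ is well defined, and $\|T_n(z)\|\leq1$. If $\Im X,\Im Y\leq0$ and
$J^{X,Y}$ is invertible, then
\begin{equation}\label{eq:TR}
\|T_n\|\leq(2+\|X\|)\,(2+\|Y\|)\,\|R^{X,Y}(0,n)\|~.
\end{equation}
For $z\in\mathbb{C}^+$,
\begin{equation}\label{eq:GT}
G(0,x_n)=\big[1-\Gamma(0)(B_0+i)\big]\;T_n\;\big[1-(Y_n+i)R^{-i,Y_n}(n,n)\big]~.
\end{equation}
\end{cl}

\begin{proof}
Suppose that $J^{X,-i}\psi=(0,\dots,0,v)$. Then
\[ \|\psi_n\|^2\leq|\Im\langle\psi,J^{X,-i}\psi\rangle|\leq\|\psi_n\|\,\|v\|~. \]
If $v=0$, then $\psi_n=0$, and the equations give successively $\psi_{n-1}=\dots=\psi_0=0$. Hence $R^{X,-i}$ exists and
$\|R^{X,-i}(n,n)\|\leq1$. Symmetrically, $R^{-i,Y}$ exists and $\|R^{-i,Y}(0,0)\|\leq1$. When $X=-i$, we may add $\|\psi_0\|^2$ to the
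left-hand side of the display, so $\|T_n\|\leq1$. The resolvent identity, applied at one end at a time, gives
\[ R^{X',Y'}(0,n)=\big[1+R^{X',Y'}(0,0)(X-X')\big]\,R^{X,Y}(0,n)\,\big[1+(Y-Y')R^{X,Y'}(n,n)\big]~. \]
Taking $X'=Y'=-i$ yields (\ref{eq:TR}). Taking $X=Y=-i$, $X'=B_0$, $Y'=Y_n$ yields (\ref{eq:GT}).
\end{proof}

In particular, $T_n$ is analytic in $\mathbb{C}^+$, and $T_n(E+i\eta)\to T_n(E)$ almost surely at every regular $E$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Gamma_*$ be the value of $\Gamma(0;E+i\eta)$ for $\lambda=0$, and let $\rho=\|\Gamma_*\|$. In an orthonormal eigenbasis of $A$, the
matrix $\Gamma_*$ is diagonal, and its entries satisfy $\gamma_j^{-1}=\nu_j-z-K\gamma_j$ and $\Im\gamma_j>0$. Taking imaginary parts, we find
$K\rho^2<1$.

Pick $j$ with $|E-\nu_j|<K+1$. As $\eta\to+0$, every limit point $\gamma$ of $\gamma_j$ is a root of $K\gamma^2+(E-\nu_j)\gamma+1$.
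If $\gamma$ is not real, then $|\gamma|=K^{-1/2}$. If it is real, then $K|\gamma|^2+1<(K+1)|\gamma|$. In both cases $|\gamma|>1/K$.
So there is $r>1/K$ such that $\rho>r$ for all small $\eta$. Fix such an $\eta\leq1$.

Let $P$ be the spectral projection of $\Gamma_*$ onto the eigenvalues of modulus $\rho$, and set
\[ \rho'=\|\Gamma_*(1-P)\|<\rho~,\qquad \Phi(v)=\|Pv\|-\|(1-P)v\|~. \]
Fix $r'$ with $\max(r,\rho')<r'<\rho$. If $\delta>0$ is small enough, then $\|X-\Gamma_*\|\leq\delta$ implies
\begin{equation}\label{eq:cone}
\Phi(Xv)\geq(\rho-2\delta)\|Pv\|-(\rho'+2\delta)\|(1-P)v\|\geq r'\,\Phi(v)
\end{equation}
for all $v$. Also, since $2\rho^2<1$, for small $\delta$ the bound $\|Y-\Gamma_*^{-1}\|\leq2\delta$ implies
\begin{equation}\label{eq:stab}
\|Y^{-1}-\Gamma_*\|\leq\frac{2\delta\rho^2}{1-2\delta\rho}\leq\delta~.
\end{equation}

Let $\Omega_n$ be the intersection of the $n+2$ independent events
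\[ \{\|\Gamma(x_{n+1})-\Gamma_*\|\leq\delta\}~,\qquad \{\|B_k-\Gamma_*-\Gamma_*^{-1}\|\leq\delta\}\quad(0\leq k\leq n)~. \]
As $\lambda\to0$, the operator $H$ converges on the common core of finitely supported functions, hence in the strong resolvent sense.
Therefore $\Gamma(x)\to\Gamma_*$ and $B_k\to\Gamma_*+\Gamma_*^{-1}$ almost surely. The probabilities of the events above do not depend on $k$ or $n$,
so all of them exceed $r/r'$ when $\lambda<\lambda_0(E,\eta)$.

On $\Omega_n$, the recursion $\Gamma(x_k)=(B_k-\Gamma(x_{k+1}))^{-1}$ and (\ref{eq:stab}) give $\|\Gamma(x_k)-\Gamma_*\|\leq\delta$ for
$k=n,n-1,\dots,0$. Applying (\ref{eq:prod}) and (\ref{eq:cone}) to a unit vector in the range of $P$, we obtain
$\|G(0,x_n)\|\geq(r')^{n+1}$. Moreover, $\Im J^{-i,Y_n}\leq-\eta$, so $\|R^{-i,Y_n}\|\leq1/\eta$, and on $\Omega_n$ both brackets in
(\ref{eq:GT}) are bounded uniformly in $n$. Thus
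\[ \EE\|T_n\|\geq c'\,(r')^{n+1}\,\PP(\Omega_n)\geq c'\,(r')^{n+1}(r/r')^{n+2}=c\,r^n~. \qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}

The main step says that a vertex of $\mathbb{S}_n$ cannot pass an amplified imaginary part to the root with probability greater than $K^{-n}$.

\begin{prop}\label{prop:key}
Let $E$ be regular, let $n\geq1$, and let $M$ satisfy $\PP\{\|\Gamma(0;E)\|\leq M\}>0$. Suppose that, for every $y\in\mathbb{S}_n$ and every
$\mathcal{F}_y$-measurable unit vector $v$, the event
\[ \mathcal{A}_y(v)=\big\{\|G(0,y_-;E)\,v\|\geq2~,\ \|\Gamma(0;E)\|\leq M\big\} \]
satisfies $\PP(\mathcal{A}_y(v)\mid\mathcal{F}_y)\geq q$ almost surely on $\{\|\Gamma(y;E)\|\leq M\}$. Then $q\leq K^{-n}$.
\end{prop}

\begin{proof}
Fix $0<p<\PP\{\|\Gamma(0;E)\|\leq M\}$ and $\eta>0$. The random variables
\[ h(x)=\|\Im\Gamma(x;E+i\eta)\|\ \one_{\{\|\Gamma(x;E)\|\leq M\}} \]
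have a common law, and $\PP\{h(x)>0\}>p$. Hence there is a quantile $\xi>0$ with
\[ \PP\{h(x)>\xi\}\leq p\leq\PP\{h(x)\geq\xi\}~. \]
As the potential has no atoms, for each $y\in\mathbb{S}_n$ we can choose an event $\mathcal{Q}_y\in\mathcal{F}_y$ of probability exactly $p$,
contained in $\{h(y)\geq\xi\}$. These events are independent. Let $v_y$ be an $\mathcal{F}_y$-measurable unit eigenvector for the largest
eigenvalue of $\Im\Gamma(y;E+i\eta)$. By (\ref{eq:im}),
\[ \|\Im\Gamma(0;E+i\eta)\|\geq\|G(0,y_-;E+i\eta)\,v_y\|^2\,h(y)~. \]
Consequently $h(0)>\xi$ on $\mathcal{Q}_y\cap\mathcal{A}_y(v_y)$, outside the event
\[ \mathcal{B}_\eta=\Big\{\max_{x\in\mathbb{S}_{n-1}}\|G(0,x;E+i\eta)-G(0,x;E)\|\geq1\Big\}~. \]
Since $\xi>0$, we have $\|\Gamma(y;E)\|\leq M$ on $\mathcal{Q}_y$, so the hypothesis applies there. By inclusion--exclusion,
\[\begin{split}
p+\PP(\mathcal{B}_\eta)
&\geq\PP\Big(\bigcup_{y\in\mathbb{S}_n}\mathcal{Q}_y\cap\mathcal{A}_y(v_y)\Big)\\
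&\geq\sum_y\PP\big(\mathcal{Q}_y\cap\mathcal{A}_y(v_y)\big)-\sum_{y\neq y'}\PP(\mathcal{Q}_y\cap\mathcal{Q}_{y'})
\geq K^npq-K^{2n}p^2~.
\end{split}\]
As $\eta\to+0$ with $n$ fixed, $\PP(\mathcal{B}_\eta)\to0$. Thus $1\geq K^nq-K^{2n}p$, and it remains to let $p\to0$.
\end{proof}

To verify the hypothesis of the proposition we need two facts about the GOE. The first is a Wegner bound \cite{Weg}.

\begin{lemma}\label{l:weg}
Let $V$ be a GOE matrix, or the direct sum of two independent ones, and let $D$ be a fixed Hermitian matrix of the same size.
Then $\lambda V-D$ is almost surely invertible, and
\[ \PP\{\|(\lambda V-D)^{-1}\|>m\}\leq C_{\lambda,W}/m~,\qquad m>0~. \]
\end{lemma}

\begin{proof}
Write $\lambda V=t+V^\circ$, where $t$ is a scalar and $V^\circ$ has trace zero. Then $t$ is Gaussian and independent of $V^\circ$. The event
forces $t$ to lie within $1/m$ of one of the at most $2W$ eigenvalues of $D-V^\circ$.
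\end{proof}

The second produces a resonance of prescribed strength. It will matter that the constant $70$ does not depend on $N$.

\begin{lemma}\label{l:res}
Let $V$ be a GOE matrix, let $D$ be a fixed Hermitian matrix with $\|D\|\leq N$, and let $v,w\in\mathbb{C}^W$ be unit vectors. For every $\tau\geq1$,
\[ \PP\big\{|\langle w,(\lambda V-D)^{-1}v\rangle|\geq\tau~,\ \|(\lambda V-D)^{-1}\|\leq70\tau\big\}\geq c/\tau~, \]
where $c>0$ depends only on $\lambda$, $W$ and $N$.
\end{lemma}

\begin{proof}
Multiplying $v$ and $w$ by powers of $i$, we may assume that $\Re v$ and $\Re w$ have length at least $1/\sqrt2$ and form an angle of at most $\pi/2$.
The real unit vector $u$ bisecting this angle satisfies $|\langle u,v\rangle|,|\langle u,w\rangle|\geq1/2$. By orthogonal invariance we may
take $u$ to be the first basis vector. Write
\[ \lambda V-D=\begin{pmatrix}a&b^*\\ b&Q\end{pmatrix}~,\qquad s=a-b^*Q^{-1}b~,\qquad \phi=\begin{pmatrix}1\\-Q^{-1}b\end{pmatrix}~, \]
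where $a$ is a real number ($b$ and $Q$ are absent if $W=1$). By the Schur complement formula,
\[ (\lambda V-D)^{-1}=\begin{pmatrix}0&0\\0&Q^{-1}\end{pmatrix}+\frac{\phi\phi^*}{s}~. \]
With probability at least $c_1(\lambda,W,N)>0$, the blocks of $\lambda V$ in the positions of $b$ and $Q$ lie within distance $1$ of $0$ and
of $5(N+1)$ times the identity, respectively. Then $\|b\|\leq N+1$ and $Q\geq4(N+1)$, so that
\[ \|Q^{-1}\|\leq1~,\qquad\|\phi-u\|\leq1/4~,\qquad |s-\lambda V_{11}|\leq2N+1~. \]
The real number $s-\lambda V_{11}$ is determined by $b$ and $Q$, and $V_{11}$ is independent of them. Hence, conditionally on such $b$ and $Q$, we have
$\frac1{64\tau}\leq s\leq\frac1{32\tau}$ with probability at least $c_2(\lambda,W,N)/\tau$. In that case
\[ |\langle w,(\lambda V-D)^{-1}v\rangle|\geq\frac{32\tau}{16}-1\geq\tau~,\qquad
\|(\lambda V-D)^{-1}\|\leq1+\frac{17}{16}\cdot64\tau\leq70\tau~. \qedhere \]
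\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
All the quantities below are evaluated at $E\in I\cap\mathcal{Z}_\lambda$, so the matrices $\Gamma(x)$, $\Sigma_k$ and $B_k$ are Hermitian.
Constants do not depend on $n$ or $E$.

\medskip\noindent
{\bf A typical event.} The block tridiagonal matrix with diagonal $B_j,\dots,B_k$ is almost surely invertible. This follows by induction on $k$
from Lemma~\ref{l:weg}, since the Schur complement at the last site is $\lambda V(x_k)$ minus an independent Hermitian matrix.
In particular, $R=R^{B_0,B_n}$ exists and is Hermitian. Eliminating the sites $1,\dots,n-1$, we get
\[ \begin{pmatrix}R(0,0)&R(0,n)\\R(n,0)&R(n,n)\end{pmatrix}=\big(\lambda V(x_0)\oplus\lambda V(x_n)-D_0\big)^{-1}~, \]
where $D_0$ is Hermitian and is determined by $\Sigma_0,\Sigma_n,B_1,\dots,B_{n-1}$. Lemma~\ref{l:weg} applies to this matrix. By (\ref{eq:rec}), it
also applies to each $\Gamma(x)$, and so it bounds the tails of $\|\Sigma_k\|$ and $\|B_k\|$. We can therefore fix a constant $m\geq1$ such that
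$\PP\{\|\Gamma(0)\|\leq m\}>0$ and the event
\[ \mathcal{G}=\big\{\|R(0,0)\|,\ \|R(0,n)\|,\ \|R(n,n)\|,\ \|B_0\|,\ \|B_n\|,\ \|\Sigma_{n+1}\|\ \leq m\big\} \]
has probability at least $1/2$ conditionally on $B_1,\dots,B_{n-1}$. Put $g=\|R(0,n)\|$. Since $T_n$ is determined by $B_1,\dots,B_{n-1}$,
inequality (\ref{eq:TR}) gives
\begin{equation}\label{eq:good}
\EE\|T_n\|\leq2\,\EE\big[\|T_n\|\one_{\mathcal{G}}\big]\leq2(m+2)^2\,\EE\big[g\one_{\mathcal{G}}\big]~.
\end{equation}

\medskip\noindent
{\bf The resonance.} Let $x=x_{n+1}$, $y=x_{n+2}$ and $M=141m^2$, and let $v$ be an $\mathcal{F}_y$-measurable unit vector. By (\ref{eq:path}) for the
path $x_0,\dots,x_{n+1}$ and the Schur complement formula,
\begin{gather*}
G(x,x)=(\lambda V(x)-D)^{-1}~,\qquad D=\Sigma_{n+1}+\Gamma(y)+R(n,n)~,\\
G(0,x)=-R(0,n)\,G(x,x)~,\qquad \Gamma(0)=R(0,0)+R(0,n)\,G(x,x)\,R(n,0)~.
\end{gather*}
These identities pass from $\mathbb{C}^+$ to $E$, because $\lambda V(x)-D$ is almost surely invertible there by Lemma~\ref{l:weg}.

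Condition on the potential at all the vertices other than $x$. This determines $R$, $D$, $v$ and $\one_{\mathcal{G}}$. Suppose that $\mathcal{G}$ holds,
$g>0$, and $\|\Gamma(y)\|\leq M$; then $\|D\|\leq M+2m$. Let $w$ be a unit eigenvector for the largest eigenvalue of $R(0,n)^*R(0,n)$, and apply
Lemma~\ref{l:res} with $\tau=2m/g\geq1$. With conditional probability at least $cg/(2m)$, we have both
\begin{gather*}
\|G(0,x)v\|\geq g\,|\langle w,G(x,x)v\rangle|\geq g\tau\geq2~,\\
\|\Gamma(0)\|\leq m+70\tau g^2=m+140mg\leq M~,
\end{gather*}
that is, $\mathcal{A}_y(v)$ occurs. Since $g\one_{\mathcal{G}}$ is independent of $\mathcal{F}_y$, it follows that
\[ \PP(\mathcal{A}_y(v)\mid\mathcal{F}_y)\geq q\equiv\frac{c}{2m}\,\EE\big[g\one_{\mathcal{G}}\big]\qquad\text{on }\{\|\Gamma(y)\|\leq M\}~. \]
By the symmetry of the tree, the same holds for every $y\in\mathbb{S}_{n+2}$. Proposition~\ref{prop:key} gives $q\leq K^{-n-2}$, and (\ref{eq:good})
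completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:lyap}}

Let $d\omega_z(E)=\pi^{-1}\Im z\,|E-z|^{-2}\,dE$ be the harmonic measure of $\mathbb{C}^+$ at $z$. We use the classical inequality
\[ \log|f(z)|\leq\int_{\mathbb{R}}\log|f(E+i0)|\,d\omega_z(E)~, \]
valid for every bounded analytic function $f$ on $\mathbb{C}^+$ \cite[Chapter II]{Gar}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pick $E_0\in I$, and take the corresponding $r>1/K$ from Theorem~\ref{thm:lower}. For $z=E_0+i\eta$, the number $\theta=\omega_z(I)\in(0,1)$
tends to $1$ as $\eta\to+0$. Fix $\eta$ so small that Theorem~\ref{thm:lower} applies and $K^{-\theta}<r$, and let $0<\lambda<\lambda_0(E_0,\eta)$.

Apply the inequality above to the functions $\langle w,T_n(\cdot)v\rangle$ with unit vectors $v,w$. Using $\|T_n\|\leq1$ outside $I$, and then Jensen's inequality, we obtain
\[ \|T_n(z)\|\leq\exp\int_I\log\|T_n(E+i0)\|\,d\omega_z(E)
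\leq\Big(\frac1\theta\int_I\|T_n(E+i0)\|\,d\omega_z(E)\Big)^\theta~. \]
Suppose that almost every $E\in I$ belongs to $\mathcal{Z}_\lambda$. Taking expectations, and using the concavity of $t\mapsto t^\theta$ together with
Theorems~\ref{thm:lower} and \ref{thm:upper}, we find
\[ c\,r^n\leq\EE\|T_n(z)\|\leq(CK^{-n})^\theta~,\qquad n\geq2~, \]
which contradicts $K^{-\theta}<r$. Hence $I\setminus\mathcal{Z}_\lambda$ has positive Lebesgue measure. By Claim~\ref{cl:01}, the absolutely
continuous part of the spectral measure at the root almost surely gives non-zero mass to $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lyap}]
By Claim~\ref{cl:01}, it suffices to show that $L(E)\geq\log K$ for every $E\in\mathcal{Z}_\lambda$.

We first note that Lemma~\ref{l:weg} remains true when $\Im D>0$. This is a finite-dimensional case of a known bound for dissipative
operators (see \cite{AENSS}); here is the standard argument. In the notation of the proof of the lemma, bring $D-V^\circ$ to upper triangular form
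$(d_{jk})$ by a unitary conjugation. Its imaginary part is positive, so for $j<k$ and real $t$
\[ |d_{jk}|^2\leq4\,\Im d_{jj}\,\Im d_{kk}\leq4\,|t-d_{jj}|\,|t-d_{kk}|~. \]
Thus $t-(d_{jk})=\Lambda U\Lambda$, where $\Lambda=\operatorname{diag}(|t-d_{jj}|^{1/2})$, and $U$ is triangular, with diagonal entries of
modulus $1$ and all entries of modulus at most $2$. Hence $\|(\lambda V-D)^{-1}\|\leq C_W/\min_j|t-\Re d_{jj}|$, and we conclude as before.

Now let $z=E+i\eta$ with $0<\eta\leq1$. Each $\Gamma(x)$, as well as $R^{-i,Y_n}(n,n)$, has the form $(\lambda V-D)^{-1}$, where $V$ is the potential at one vertex,
$D$ is independent of $V$, and $\Im D>0$. So $\EE\log(1+\|\cdot\|)$ is bounded, uniformly in $n$ and $\eta$, for these matrices. The same is then true for $B_0$
and $Y_n$, and for the two brackets in (\ref{eq:GT}).

The sequence $\Gamma(x_k;z)$ is bounded, stationary and ergodic. By (\ref{eq:prod}) and the subadditive ergodic theorem \cite{Kin},
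$-L(z)=\inf_n\frac1{n+1}\EE\log\|G(0,x_n;z)\|$. Therefore
\[ -(n+1)L(z)\leq\EE\log\|G(0,x_n;z)\|\leq\log\EE\|T_n(z)\|+C'~. \]
Let $\eta\to+0$. By bounded convergence and Theorem~\ref{thm:upper},
\[ -(n+1)L(E)\leq-n\log K+C''~. \]
Dividing by $n$ and letting $n\to\infty$, we obtain $L(E)\geq\log K$.
\end{proof}

\end{document}
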